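\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Who Pays for Digital Advertising?\\
Complete Pass-Through under Optimal Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of a platform's advertising revenue is paid by consumers when the platform chooses its selling mechanism optimally. Advertisers sell any number of products on and off the platform and are privately informed about their costs. The platform observes their posted prices. Its audience has size $\lambda$ relative to the advertisers' other business.

In every optimal mechanism, with probability $1-O(\lambda)$, an advertiser earns exactly the profit and sells exactly the expected quantities that it would if it refused to advertise. Its customers therefore pay its advertising bill dollar for dollar. This holds whatever the curvature of demand and the dimension of private information, and the order $\lambda$ is sharp. To first order, personalized discounts and off-platform competition can only add to the burden on off-platform consumers. In the market of Bergemann, Bonatti, and Wu with private costs and log-concave values, a small optimal platform yields less total surplus than a ban on sponsored offers.
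\end{abstract}

\section{Introduction}

\subsection{Motivation}

Advertisers pay digital platforms for access to consumers. Whether those payments end up in product prices is a central question in the regulation of platforms, and the available answers conflict. The UK Competition and Markets Authority (2020, \S6.20) expects advertising costs to be passed on to consumers. Varian (2022) gives a model in which a merchant responds to more expensive advertising by buying less of it and need not change its price.

Bergemann, Bonatti, and Wu (2025), henceforth BBW, show that the answer depends on how advertising is sold. They find that the platform's best mechanism is a managed campaign that reacts to the prices advertisers post elsewhere. In their model, however, the platform knows what advertising is worth to each advertiser. It collects that value with a lump-sum fee, and prices rise only because a higher posted price leaves more room for personalized offers.

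Platforms run auctions because they do not know this value. What a sale is worth to an advertiser depends on its margin, which is private. But an advertiser differs from an ordinary bidder: it posts prices for its products, and those prices reveal its margins. We ask what a platform does with this information when it can choose any mechanism, and who bears the cost.

\subsection{Results}

Our model has any number of asymmetric advertisers, each with a vector of private marginal costs. As in BBW, each advertiser has loyal customers off the platform, and the platform reaches a mass $\lambda$ of shoppers. The advertising technology is general. It includes ads that simply inform shoppers, as well as the steering and personalized discounts of BBW.

Our main result is that pass-through is complete (Theorem \ref{thm:main}). In every optimal mechanism, all but an $O(\lambda)$ fraction of advertiser types earn no information rent and make no incremental sales of any product. The platform induces them to adjust their posted prices until each unit gained on the platform displaces one unit off it. Their profit and their production costs are then the same as if they had refused to advertise. Hence their customers spend more, on the same quantities, by exactly the advertising bill.

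We next ask which consumers pay. A small platform earns its complete-information revenue up to second order, although types are independent. Under any mechanism that does this well, off-platform consumers lose, to first order, the advertising bill plus all discounts granted on the platform (Theorem \ref{thm:incidence}). In the market of BBW, sponsored offers move a given output away from consumers who would pay the posted price and toward consumers who would not. With log-concave values, a small platform therefore lowers total surplus (Theorem \ref{thm:welfare}).

Two extensions show the reach of these results. With informative ads and price competition off the platform, off-platform consumers lose at least the platform's revenue, to first order (Theorem \ref{thm:competition}). With single-product advertisers and log-concave cost densities, we characterize the optimal mechanism for every $\lambda$ (Theorem \ref{thm:anysize}). In a one-firm uniform version of BBW's market, pass-through is complete for more than two thirds of types, however large the platform is.

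\subsection{Policy Relevance}

The two views with which we began can both be right about the same market. With Varian's separable demand, any auction that looks only at bids has zero pass-through. If a small platform may also look at product prices, it strictly prefers to, and pass-through moves from zero to one. A ban on reading prices is not enough to prevent this, because conversion data reveal them (Proposition \ref{prop:bids}).

The results also bear on measurement. An experiment that withholds ads from a random group of shoppers would find that ads raise sales. It would miss the offsetting loss, which works through a posted price common to both groups.

\subsection{Related Literature}

BBW is the closest paper, and we take from it the two sales channels, best-value pricing, and the threat against non-participants. Bergemann and Bonatti (2024), Bar-Isaac and Shelegia (2022), Motta and Penta (2022), and Achim (2026) also link the sale of prominence to product prices, but do not study the screening of advertisers' costs. Yang (2022) and Ichihashi and Smolin (2026) study intermediaries that face sellers with private costs, and in the latter paper posted prices serve as reports. Our results rest on a further ingredient: a market that the seller can serve without the intermediary, at a price that the intermediary sees.

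In one-dimensional screening, it is well known that a type-dependent participation constraint can bind on an interval (Maggi and Rodr\'iguez-Clare, 1995; Jullien, 2000). Theorem \ref{thm:anysize} adapts that theory, using a saddle-point argument like that of Loertscher and Wasser (2019). The idea of cutting information rents by distorting an agent's other trades appears in work on tying (Mathewson and Winter, 1997) and exclusive dealing (Calzolari and Denicol\`o, 2015).

With multidimensional types, optimal mechanisms can rarely be computed (Rochet and Chon\'e, 1998). Theorem \ref{thm:main} determines the payoffs and sales of nearly all types, with many agents, without computing the mechanism. Its proof starts from the fee increase that Armstrong (1996) used to show that participation binds on a set of positive measure; see also Figalli, Kim, and McCann (2011). We combine it with a divergence estimate for shadow costs to bound the measure of the complement.

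Finally, the pass-through of an exogenous cost depends on the curvature of demand (Weyl and Fabinger, 2013). Here curvature drops out. Our welfare argument uses the output test for price discrimination (Varian, 1985).

\section{Model}\label{sec:model}

\paragraph{Payoffs and Information}
There is one platform and there are $J$ risk-neutral firms. Firm $j$ sells $n_j$ products and privately knows its vector of marginal costs $c_j\in C_j$. The set $C_j\subset\R_+^{n_j}$ is compact and convex with nonempty interior. Costs are independent across firms, and $c_j$ has a strictly positive Lipschitz density $g_j$ on $C_j$. Each firm posts a price vector $p_j$ in a compact box $P_j\subset\R_+^{n_j}$. The platform observes posted prices and knows all demand functions.

\paragraph{Off-platform Consumers}
Firm $j$'s loyal consumers have demand $D_j(p_j)\in\R_+^{n_j}$ and surplus $CS_j(p_j)$, with $\nabla CS_j=-D_j$. Let
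\[
\pi_j(p_j,c_j)=(p_j-c_j)\cdot D_j(p_j),\qquad \Pi_j(c_j)=\max_{p_j\in P_j}\pi_j(p_j,c_j).
\]

\begin{assumption}[Regular Demand]\label{as:demand}
$D_j$ is $C^3$. For each $c_j\in C_j$, the monopoly price $p^M_j(c_j)$ is unique and interior. At that price, the Hessian of $\pi_j$ in $p_j$ is negative definite and the Jacobian of $D_j$ is nonsingular.
\end{assumption}

We write $m_j(c_j)=p_j^M(c_j)-c_j$ for the monopoly margins.

\paragraph{On-platform Consumers}
The platform reaches a mass $\lambda>0$ of shoppers and chooses a \emph{campaign} $a\in\mathcal A$. At the posted prices $p=(p_1,\dots,p_J)$, campaign $a$ gives firm $j$ unit sales $x^a_j(p)\in\R_+^{n_j}$ and sales revenue $r^a_j(p)$ per shopper.

\begin{assumption}[Smooth Campaigns]\label{as:campaign}
The functions $x_j^a,r_j^a$ and their first derivatives are bounded and Lipschitz, uniformly in $a$. The set $\mathcal A$ is compact under uniform convergence of these functions.
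\end{assumption}

\paragraph{Outside Options}
A firm that refuses to advertise keeps its loyal consumers and faces a residual $C^2$ demand $x^O_j(p_j)$ per shopper. It earns
\begin{equation}\label{eq:outside}
O_j(c_j)=\max_{p_j\in P_j}\,(p_j-c_j)\cdot\big(D_j(p_j)+\lambda x_j^O(p_j)\big).
\end{equation}
Let $p^O_j$, $Q_j^O$, and $Y_j^O=p_j^O\cdot Q_j^O$ be its prices, total unit sales, and sales revenue. The function $O_j$ is convex, and $\nabla O_j=-Q_j^O$ wherever it is differentiable.

\paragraph{Two Advertising Technologies}
Under \emph{informative advertising}, a shopper can buy only the products advertised to her, and she pays posted prices. A campaign maps the platform's signal $\theta$ about the shopper into a slate of ads. Thus $r_j^a=p_j\cdot x_j^a$ and $x_j^O=0$, so refusing to advertise is the same as there being no platform. Assumption \ref{as:campaign} holds if demand conditional on $\theta$ and the slate is uniformly $C^2$. In the \emph{separable} case, which follows Varian (2022), there is one slot and a shopper shown firm $j$ demands $\beta_j(\theta)D_j(p_j)$, with $\beta_j\geq0$ bounded.

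Under \emph{personalized discounts}, the technology of BBW, each firm sells one product. Shoppers have unit demand and values $v\in\R^J$ with density $f$, and they see all posted prices. The platform observes $v$ and may offer one product at a discount, no larger than the highest feasible price. If a firm refuses, its best rival's product is offered free, so
\[
x_j^O(p_j)=\Pr\big(v_j-p_j>\max_{k\neq j}(v_k)_+\big),
\]
where an empty maximum is zero. To check Assumption \ref{as:campaign}, write a campaign as a function of the net values $u=v-p$. The shopper's purchase vector $e(u)$ and the discount she redeems then do not depend on $p$. Hence $x^a(p)=\int e(u)f(u+p)\,du$, with a similar formula for $r^a$. It suffices that $f$ is $C^2$ with integrable first and second derivatives.

In both technologies we allow randomized campaigns. These form a weak$^*$ compact set, which makes $\mathcal A$ compact.

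\section{Optimal Advertising Mechanisms}\label{sec:optimal}

Except in Section \ref{sec:anysize}, we take $\lambda\le\lambda_0$. The threshold $\lambda_0>0$, the constants $K$, and the constants implicit in $O(\cdot)$ depend on the primitives but not on $\lambda$.

\subsection{Optimal Advertising: Mechanism}

By the revelation principle, we may let the firms report their costs. Given the reports, the platform selects posted prices and a campaign, possibly at random, and charges each firm a fee. Firms keep their sales revenue. A large fine deters a participating firm from posting any other price. We require all types to participate. This is without loss in both technologies above, where the outcome that follows a refusal is itself generated by a campaign.

Let $Q_j(c_j)$, $Y_j(c_j)$, and $T_j(c_j)$ be firm $j$'s expected unit sales, sales revenue, and advertising bill when it reports $c_j$. Sales are summed over both channels. Let $X_j(c_j)$ be its expected unit sales per shopper. Its profit and its \emph{rent} are
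\[
U_j=Y_j-T_j-c_j\cdot Q_j,\qquad R_j=U_j-O_j .
\]
A \emph{mechanism} must make truthful reporting optimal and satisfy $R_j\geq0$, on a set of types of full measure. It is \emph{optimal} if it maximizes the revenue $V=\sum_j\E\,T_j$. We denote the maximal revenue by $V^*$.

\subsection{Optimal Advertising: Rents and Sales}

We call $Q_j-Q_j^O$ the firm's \emph{incremental sales}. Incentive compatibility ties them to its rent.

\begin{proposition}[Rents and Incremental Sales]\label{prop:envelope}
A rule for prices and campaigns can be implemented with profits $(U_j)$ if and only if each $U_j$ is convex, $U_j\geq O_j$, and $Q_j=-\nabla U_j$ almost everywhere. In that case,
\begin{equation}\label{eq:envelope}
Q_j-Q_j^O=-\nabla R_j\quad\text{almost everywhere.}
\end{equation}
Almost every type with zero rent has $Q_j=Q_j^O$ and $Y_j-Y_j^O=T_j$.
\end{proposition}

\paragraph{Proof of Proposition \ref{prop:envelope}}
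Type $c_j$ prefers not to report $c_j'$ if and only if
\[
U_j(c_j)\geq U_j(c_j')-Q_j(c_j')\cdot(c_j-c_j').
\]
These inequalities say that $U_j$ extends to a convex Lipschitz function on $C_j$ with subgradient $-Q_j$. The fee is then determined by the definition of $U_j$. Subtracting $\nabla O_j=-Q_j^O$ gives \eqref{eq:envelope}.

Since $R_j\geq0$, its gradient vanishes at every interior zero where it exists. At such a type, $Y_j-T_j-c_j\cdot Q_j^O=Y_j^O-c_j\cdot Q_j^O$. \hfill\qedsymbol

\subsection{Optimal Advertising: Pass-Through}

A platform that creates incremental sales must therefore leave rents. Our main result is that a small platform seldom chooses to.

\begin{theorem}[Complete Pass-Through]\label{thm:main}
An optimal mechanism exists. In every optimal mechanism and for every firm $j$, there is a set of types of probability at least $1-K\lambda$ on which:
\begin{enumerate}
\item the firm earns no rent: $U_j=O_j$;
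\item it makes no incremental sales of any product: $Q_j=Q_j^O$;
\item its customers pay its advertising bill: $Y_j-Y_j^O=T_j$.
\end{enumerate}
The remaining types contribute at most $K\lambda^2$ to the platform's revenue.
\end{theorem}

The three equalities are exact. For a single-product firm, they say that the average price paid rises by $T_j/Q_j$, the advertising cost per unit. Revenue is of order $\lambda$ whenever advertising is profitable (see \eqref{eq:firstbest} and Theorem \ref{thm:incidence} below), so nearly all of it is raised in this way. The example in Section \ref{sec:anysize} shows that the order $\lambda$ of the exceptional set cannot be improved.

To see the trade-off, suppose that a high-cost firm gains sales from advertising. A low-cost firm values those sales more, so it must be left a rent to stop it from claiming a high cost. The platform can remove the temptation by requiring the high-cost firm to give up as many sales off the platform. Near the monopoly price, this sacrifice reduces joint profit by an amount of order $\lambda^2$. The rent saved is of order $\lambda$.

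This reasoning shows only that rents are small. To show that they are usually zero, we raise the fee by $t$ and move every type whose rent was below $t$ to a contract with no incremental sales. The new profit function is $\max\{O_j,U_j-t\}$, which is convex and hence implementable. The platform gains about $t\Pr(R_j>0)$. It loses the incremental sales of the marginal types, valued at a shadow price of order $\lambda$. By \eqref{eq:envelope}, those sales equal $-\nabla\min\{R_j,t\}$. The divergence theorem then bounds the loss by $K\lambda t$, however irregular the set of marginal types is. The work lies in constructing a shadow price with a controlled divergence when other firms are being screened at the same time. All remaining proofs are in the Appendix.

\section{Managed Campaigns and Consumer Welfare}

\subsection{Managed Campaigns: Incidence}

Let $V^F$ be the platform's maximal revenue when it observes all costs. Define
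\[
w(c)=\max_{a\in\mathcal A}\sum_j\big(r^a_j-c_j\cdot x^a_j\big)\big(p^M(c)\big),\qquad o_j(c_j)=m_j(c_j)\cdot x_j^O\big(p_j^M(c_j)\big).
\]
These are the maximal joint profit per shopper and a non-participant's profit per shopper, both at monopoly prices. We show in the Appendix that
\begin{equation}\label{eq:firstbest}
V^F=\lambda\,\E\Big[w-\sum_jo_j\Big]+O(\lambda^2).
\end{equation}

A mechanism is \emph{simultaneous} if each firm's posted price is a function of its own report alone. This is the timing of BBW, in which firms choose their contracts and their prices at the same moment. A mechanism is \emph{nearly optimal} if $V\geq V^F-M\lambda^2$. Here $M$ is any fixed constant, on which $\lambda_0$ and the error terms may depend.

\begin{theorem}[Incidence of Advertising Costs]\label{thm:incidence}\strut
\begin{enumerate}
\item There is a simultaneous mechanism that leaves no rent to any type and earns at least $V^F-K\lambda^2$.
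\item In every nearly optimal mechanism, the loss of firm $j$'s loyal consumers is
\begin{equation}\label{eq:incidence}
\E\big[CS_j(p_j^O)-CS_j(p_j)\big]
=\underbrace{\E\,T_j}_{\text{advertising bill}}
+\underbrace{\lambda\,\E\big[p_j\cdot x^a_j-r^a_j\big]}_{\text{on-platform discounts}}
+O(\lambda^{4/3}).
\end{equation}
\end{enumerate}
\end{theorem}

We call the mechanism in part 1 the \emph{zero-rent campaign}. Part 2 applies to the optimal mechanism, and also to the best mechanism in any restricted class that contains this campaign. In particular, the incidence does not depend on the timing.

The reason curvature drops out is clearest with one product and informative advertising. To offset $\lambda X_j$ new sales, the posted price must rise by about $\lambda X_j/|D_j'|$. Loyal consumers lose $D_j$ times this amount. By the monopoly first-order condition, $D_j/|D_j'|=m_j$. Their loss is therefore $\lambda m_jX_j$, which is the margin on the new sales, and which is what the platform collects.

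With personalized discounts, a zero-rent campaign has a closed form. The platform steers each shopper to the product $s$ that maximizes $v_s-c_s$, if this is positive. It charges BBW's best-value price $v_s-\max_k(v_k-p_k)_+$, which lies in $[c_s,p_s]$. Posted prices solve
\begin{equation}\label{eq:closed}
D_j(p_j)=Q_j^O(c_j)-\lambda\Pr\big(v_j-c_j>\max_{k\neq j}(v_k-c_k)_+\,\big|\,c_j\big).
\end{equation}
On the platform, this is BBW's campaign. Off the platform, prices are now set by the need to keep total sales constant.

\subsection{Welfare Implications}

So far we have compared each firm's outcome with what would happen if it alone refused. We now compare the market with one in which sponsored offers are banned, so that shoppers choose among posted prices.

\begin{theorem}[Welfare Comparison]\label{thm:welfare}
Consider personalized discounts. Let values be independent across products, with positive log-concave densities $f_j$ and distribution functions $F_j$, and let $D_j$ be proportional to $1-F_j$. There is $\delta>0$ such that, for small $\lambda$, every nearly optimal mechanism has total surplus and consumer surplus at least $\delta\lambda$ below their levels in any equilibrium under the ban.
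\end{theorem}

The allocation on the platform is nearly efficient, as in BBW. But each additional sale there displaces a sale to a loyal consumer who values the product at the posted price. The social cost of a sponsored sale is thus the posted price, and any purchase that happens only because of a discount destroys surplus.

\section{Policy Interventions}

A regulator might require advertising to be sold on the basis of bids alone. Call a mechanism \emph{bid-based} if ad placements and payments depend only on the firms' messages and on $\theta$, and firms set their prices freely. This class contains all per-impression auctions, with any reserve prices and entry fees.

\begin{proposition}[Bid-Based Mechanisms]\label{prop:bids}
Consider separable informative advertising with $\E\,w>0$.
\begin{enumerate}
\item Under every bid-based mechanism, firms post their monopoly prices, so pass-through is zero.
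\item There is $\delta>0$ such that every bid-based mechanism earns at most $\lambda(\E\,w-\delta)$, whereas $V^*=\lambda\E\,w+O(\lambda^2)$.
\item Suppose that each firm sells one product with strictly decreasing demand. If payments can depend on shoppers' purchases, the platform can run the zero-rent campaign without observing any price.
\end{enumerate}
\end{proposition}

In this market the restriction moves first-order surplus from the platform back to advertisers and consumers. By part 3, it works only if it covers the use of conversion data as well as posted prices.

\section{Extensions and Robustness}

\subsection{Off-Platform Competition}

Suppose that each firm sells one product and that advertising is informative. Off-platform demand $D_j(p)\geq0$ now depends on all prices. It is $C^3$ and derives from a consumer surplus function $CS(p)$. For all prices and costs, assume that
\[
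\partial_jD_j<0,\qquad \partial_{jj}\pi_j\leq-\kappa_j<0,\qquad 0\leq\partial_{jk}\pi_j\leq\kappa_j\tau_{jk}\ \ (k\neq j),\qquad \sum_{k\neq j}\tau_{jk}\leq\tau<1.
\]
Assume also that $\partial_j\pi_j$ is positive at the bottom of $P_j$ and negative at the top. Thus prices are strategic complements, and without the platform there is a unique Bayesian equilibrium $\sigma^0=(\sigma_j^0(c_j))_j$. We evaluate $m_j$ and $w$ at these prices.

We consider simultaneous mechanisms, with price functions $\sigma_j(c_j)$. A firm that refuses to advertise best responds to $\sigma_{-j}$.

\begin{theorem}[Off-Platform Competition]\label{thm:competition}
The supremum of revenue over simultaneous mechanisms is $\lambda\E\,w+O(\lambda^2)$. There are functions $\mu_j(c_j)\geq1$, determined by the off-platform market, such that every simultaneous mechanism with $V\geq\lambda\E\,w-M\lambda^2$ satisfies
\[
\E\big[CS(\sigma^0)-CS(\sigma)\big]=\lambda\sum_j\E[\mu_jm_jX_j]+O(\lambda^{4/3})\ \geq\ V-O(\lambda^{4/3}).
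\]
\end{theorem}

Each firm passes on its own advertising bill, and its rivals respond by raising their prices further. In a symmetric Hotelling duopoly, $\mu_j=2$ for a firm with an expected market share of one half.

\subsection{Platforms of Any Size}\label{sec:anysize}

We return to loyal consumers and let $\lambda$ be arbitrary. Let $G_j$ be the distribution function of $c_j$.

\begin{theorem}[Optimal Mechanism for Any Platform Size]\label{thm:anysize}
Suppose that each firm sells one product and that each $g_j$ is log-concave. An optimal mechanism exists. A mechanism is optimal if and only if there are distribution functions $\Gamma_j$ on $C_j$ such that:
\begin{enumerate}
\item for almost every $c$, prices and the campaign maximize joint profit at the shadow costs
\[
\psi_j(c_j)=c_j+\frac{G_j(c_j)-\Gamma_j(c_j)}{g_j(c_j)};
\]
\item every type in the support of $\Gamma_j$ earns no rent.
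\end{enumerate}
\end{theorem}

The platform thus acts as a cartel of all advertisers with distorted costs. The proof does not use the smoothness in Assumptions \ref{as:demand} and \ref{as:campaign}.

\paragraph{Example}
Take one firm with $D(p)=1-p$ on $[0,1]$ and $c$ uniform on $[0,\bar c]$, where $1/2<\bar c\leq1$. Shoppers' values are uniform on $[0,1]$. The two technologies give the following.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}
\toprule
 & Informative ads & Personalized discounts\\
\midrule
Cartel price at cost $\psi$ & $1-\frac{1-\psi}{2}$ & $1-\frac{1-\psi}{2+\lambda}$\\
Cartel sales at cost $\psi$ & $\frac{(1+\lambda)(1-\psi)}{2}$ & $\frac{(1+\lambda)^2(1-\psi)}{2+\lambda}$\\
Sales after refusing & $\frac{1-c}{2}$ & $\frac{(1+\lambda)(1-c)}{2}$\\
Ratio $k=\frac{1-\psi}{1-c}$ that equates sales & $\frac1{1+\lambda}$ & $\frac{2+\lambda}{2+2\lambda}$\\
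Cutoff $\hat c=\frac{1-k}{2-k}$ & $\frac{\lambda}{1+2\lambda}$ & $\frac{\lambda}{2+3\lambda}$\\
\bottomrule
\end{tabular}
\end{center}

Set $\psi(c)=\min\{2c,\,1-k(1-c)\}$. Let $\Gamma(c)=(2c-\psi(c))/\bar c$ for $c<\bar c$, with the remaining mass at $\bar c$. Then $\Gamma$ is supported on $[\hat c,\bar c]$. Sales are decreasing in $c$, exceed $Q^O$ below $\hat c$, and equal $Q^O$ above it. With $R(\bar c)=0$, both conditions of Theorem \ref{thm:anysize} hold.

Exactly the types below $\hat c$ earn rents. With informative ads and $\bar c<1$, Assumptions \ref{as:demand} and \ref{as:campaign} hold and these types have probability $\hat c/\bar c$, so the order in Theorem \ref{thm:main} is sharp. With personalized discounts and $\bar c=1$, they have probability below $1/3$ for every $\lambda$. In both technologies, the other types post the price $1-(1-c)/(2+2\lambda)$. This exceeds the price that a cartel would choose at the true cost.

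\section{Conclusion}

A platform that observes product prices can use them to learn what advertising is worth to each advertiser. When the platform accounts for a small part of an advertiser's business, doing so costs the two parties almost nothing. The cost falls on the advertiser's customers, and it equals the advertising bill.

Our results have three limits. The platform knows each firm's off-platform demand. Costs are continuously distributed, and the constant in Theorem \ref{thm:main} depends on how dispersed they are. With off-platform competition, we have established incidence only to first order. Private information about demand, and competition among platforms, remain open.

\appendix
\section{Appendix}

Throughout, $K$ and $\kappa$ are positive constants that may change from line to line. A function $F$ is \emph{$\ell$-semiconvex} if $F(y)+\ell|y|^2/2$ is convex. We use Sion's (1958) minimax theorem in this form: if a function on a product of two convex sets is affine and continuous in each argument, and the first set is compact, then $\max\inf=\inf\max$.

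Let $Z$ be the convex hull of the pairs $(\rho,q)$ of total sales revenue and unit sales,
\[
\rho=\sum_j\big[p_j\cdot D_j(p_j)+\lambda r_j^a(p)\big],\qquad q_j=D_j(p_j)+\lambda x_j^a(p),
\]
over all prices and campaigns. It is compact. A \emph{plan} is a measurable map $c\mapsto(\rho,q)\in Z$. By Carath\'eodory's theorem and measurable selection, every plan is generated by lotteries over prices and campaigns. For any real vector $\psi$, let
\[
\Phi(\psi)=\max_{(\rho,q)\in Z}(\rho-\psi\cdot q).
\]
Then $V=\E[\rho-c\cdot q]-\sum_j\E\,U_j$ and $V^F=\E\,\Phi(c)-\sum_j\E\,O_j$.

We extend $\pi_j$ and $\Pi_j$ to all real cost vectors by their formulas. By compactness and the implicit function theorem, Assumption \ref{as:demand} continues to hold on the closed $\eta$-neighborhood $C_j^+$ of $C_j$, for some $\eta>0$. There $p_j^M$ is $C^2$ and $\Pi_j$ is $C^3$. If $A$ is the Jacobian of $D_j$ and $H$ is the Hessian of $\pi_j$ at $p^M_j$, then $\nabla^2\Pi_j=-AH^{-1}A^\top\succeq\kappa I$. Moreover,
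\begin{equation}\label{eq:growth}
\Pi_j(y)-\pi_j(p_j,y)\geq\kappa|p_j-p_j^M(y)|^2\qquad(p_j\in P_j,\ y\in C_j^+).
\end{equation}
Hence adding an $\ell$-Lipschitz function of $p_j$ to $\pi_j(\cdot,y)$ leaves every maximizer within $\ell/\kappa$ of $p^M_j(y)$.

\begin{lemma}[Outside Option]\label{lem:outside}
For small $\lambda$, uniformly over $x_j^O$ in a bounded subset of $C^2$, the price $p_j^O$ is unique, $|p_j^O-p_j^M|\leq K\lambda$, and $\|O_j-\Pi_j\|_{C^2}\leq K\lambda$. Furthermore,
\[
O_j=\Pi_j+\lambda o_j+O(\lambda^2),\qquad Q_j^O=D_j(p_j^M)-\lambda\nabla o_j+O(\lambda^2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, every maximizer of \eqref{eq:outside} is within $K\lambda$ of $p^M_j$, where the objective is strictly concave. This gives uniqueness and the expansion of $O_j$. The implicit function theorem gives $\nabla^2O_j=-\tilde A\tilde H^{-1}\tilde A^\top$, where $\tilde A,\tilde H$ are the Jacobian and Hessian for problem \eqref{eq:outside} at $p_j^O$. They differ from $A,H$ by $O(\lambda)$.

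Let $z$ be the gradient in $p_j$ of $(p_j-c_j)\cdot x_j^O(p_j)$ at $p_j^M$. The first-order condition gives $p_j^O=p_j^M-\lambda H^{-1}z+O(\lambda^2)$. Thus $Q_j^O=D_j(p_j^M)-\lambda(AH^{-1}z-x_j^O)+O(\lambda^2)$, and the term in parentheses is $\nabla o_j$.
\end{proof}

\begin{lemma}[Joint Profit]\label{lem:semi}
Fix any $\psi_{-j}$ and let $\ell=\lambda(1+|\psi_{-j}|)$. On $C_j^+$, the function $y\mapsto\Phi(y,\psi_{-j})-\Pi_j(y)$ is $K\ell$-Lipschitz and $K\ell$-semiconvex.
\end{lemma}

\begin{proof}
$\Phi$ is convex and $K$-Lipschitz, and $\Pi_j$ has bounded derivatives on $C^+_j$. This proves the claim when $\ell$ exceeds any fixed $\ell_0>0$.

Let $\ell\leq\ell_0$, with $\ell_0$ small. Write $r^a=\sum_kr_k^a$. The on-platform profit $\lambda[r^a(p)-(y,\psi_{-j})\cdot x^a(p)]$ is $K\ell$-Lipschitz in $p_j$. By \eqref{eq:growth}, we may restrict the maximization that defines $\Phi$ to $p_j=p_j^M(y)+d$ with $|d|\leq K\ell$. All these prices lie in $P_j$. Hence $\Phi-\Pi_j$ is the maximum, over a set of $(d,p_{-j},a)$ that does not depend on $y$, of
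\begin{align*}
\int_0^1d\cdot\nabla_p\pi_j\big(p_j^M(y)+sd,\,y\big)\,ds&+\sum_{k\neq j}\pi_k(p_k,\psi_k)\\
&+\lambda\big[r^a-(y,\psi_{-j})\cdot x^a\big]\big(p_j^M(y)+d,\,p_{-j}\big).
\end{align*}
The middle term is constant in $y$. The other two have gradients in $y$ that are bounded by $K\ell$ and $K\ell$-Lipschitz. Lipschitz and semiconvexity constants are preserved under maxima.
\end{proof}

The next lemma finds the shadow cost at which a firm's sales equal its outside-option sales.

\begin{lemma}[Shadow Costs]\label{lem:shadow}
Let $\varphi$ be a convex function on $\R^{n_j}$ such that $\varphi-\Pi_j$ is $K_0\lambda$-Lipschitz and $K_0\lambda$-semiconvex on $C_j^+$. For small $\lambda$, there is a Lipschitz field $h$ on $C_j$ with
\[
-Q_j^O(c)\in\partial\varphi\big(c+h(c)\big),\qquad |h|\leq K\lambda,\qquad \dv h\leq K\lambda\ \text{ almost everywhere.}
\]
The constant $K$ and the threshold for $\lambda$ depend on $\varphi$ only through $K_0$.
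\end{lemma}

\begin{proof}
We drop the index $j$. Let $F(y)=\varphi(y)+Q^O(c)\cdot y$. For $|y-c|\leq\eta$, Lemma \ref{lem:outside} and the strong convexity of $\Pi$ give
\[
F(y)-F(c)\geq\kappa|y-c|^2-K\lambda|y-c|.
\]
So the convex function $F$ has a global minimizer $y(c)$ within $K\lambda$ of $c$. It is unique because $\varphi$ is strongly convex on $C^+$. Set $h(c)=y(c)-c$.

Let $y=y(c)$ and $y'=y(c')$. Since $\nabla O(c)\in\partial\varphi(y)$, semiconvexity of $\varphi-\Pi$ gives
\begin{equation}\label{eq:monotone}
\big(\nabla O(c)-\nabla O(c')\big)\cdot(y-y')\geq\big(\nabla\Pi(y)-\nabla\Pi(y')\big)\cdot(y-y')-K\lambda|y-y'|^2.
\end{equation}
The right side is at least $\kappa|y-y'|^2$, so $y(\cdot)$ is Lipschitz.

At an interior point of differentiability, let $B$ be the Jacobian of $y(\cdot)$ and let $N=\nabla^2\Pi(c)$. Both $\nabla^2O(c)$ and $\nabla^2\Pi(y)$ equal $N+O(\lambda)$. Letting $c'\to c$ in direction $\xi$ in \eqref{eq:monotone} gives
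\[
(1+K\lambda)\,|\xi|_N\,|B\xi|_N\geq(1-K\lambda)\,|B\xi|_N^2,\qquad\text{where }|\xi|_N^2=\xi\cdot N\xi .
\]
Thus $B$ has operator norm at most $1+K\lambda$ for $|\cdot|_N$. Its eigenvalues obey the same bound, so $\dv h=\operatorname{tr}B-n_j\leq K\lambda$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}}
\emph{Step 1: Existence.} Let $L$ bound all quantity vectors in $Z$ and all $Q_j^O$. We may assume $\min R_j=0$, since otherwise the platform can raise the fee. Thus $U_j$ lies in the set $\mathcal U_j$ of convex $L$-Lipschitz functions with
\[
O_j\leq U_j\leq O_j+2L\operatorname{diam}C_j .
\]
This set is convex and compact under uniform convergence, and uniform convergence in $\mathcal U_j$ implies bounded convergence of gradients almost everywhere. The set of plans is convex and weak$^*$ compact. The constraints $Q_j=-\nabla U_j$, where $Q_j=\E[q_j\mid c_j]$, define a closed set. It is nonempty because constant plans are implementable. Revenue is continuous, so an optimum exists.

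\emph{Step 2: Approximate multipliers.} For bounded measurable functions $\psi_j(c_j)$, define
\[
\mathcal L=\E[\rho-\psi\cdot q]-\sum_j\E\big[U_j+(\psi_j-c_j)\cdot\nabla U_j\big].
\]
This equals revenue minus $\sum_j\E[(\psi_j-c_j)\cdot(Q_j+\nabla U_j)]$. Its infimum over $\psi$ is therefore revenue if the constraints hold, and $-\infty$ otherwise. By the minimax theorem, for each $\varepsilon\in(0,1)$ there is $\psi$ such that $\mathcal L\leq V^*+\varepsilon$ for all plans and all $U_j\in\mathcal U_j$.

Fix any optimal mechanism $(\rho,q,U)$. It has $\mathcal L=V^*$. Changing only its plan, or only one $U_j$, raises $\mathcal L$ by at most $\varepsilon$. Hence
\begin{align}
\E\big[\Phi(\psi)-(\rho-\psi\cdot q)\big]&\leq\varepsilon,\label{eq:gapplan}\\
\E\big[(U_j-\tilde U)+(\psi_j-c_j)\cdot\nabla(U_j-\tilde U)\big]&\leq\varepsilon\qquad\text{for all }\tilde U\in\mathcal U_j.\label{eq:gaprent}
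\end{align}

\emph{Step 3: The multipliers are bounded in mean.} Evaluate $\mathcal L$ at a plan that attains $\Phi(\psi)$ and at the profit functions $O_k$. We have $\Phi(\psi)\geq\sum_k\Pi_k(\psi_k)-K\lambda(1+|\psi|)$ and $V^*\leq V^F\leq K\lambda$. With Lemma \ref{lem:outside}, this gives
\[
\sum_k\E\big[\Pi_k(\psi_k)-\Pi_k(c_k)-\nabla\Pi_k(c_k)\cdot(\psi_k-c_k)\big]\leq1+K\lambda(1+\E|\psi|).
\]
Each $\Pi_k$ is convex everywhere and strongly convex on $C_k^+$, so each bracket is at least $\kappa|\psi_k-c_k|-K$. For small $\lambda$, it follows that $\E|\psi|\leq K$, with $K$ independent of $\varepsilon$.

\emph{Step 4: Replacing the multiplier.} Fix $j$ and let
\[
\varphi(y)=\E\,\Phi\big(y,\psi_{-j}(c_{-j})\big).
\]
By Lemma \ref{lem:semi} and Step 3, Lemma \ref{lem:shadow} applies to $\varphi$, with constants independent of $\varepsilon$. Let $h$ be the resulting field and put $\psi^0=c_j+h(c_j)$.

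For each $c_j$, define $\alpha(y)=\E[\rho-y\cdot q_j-\psi_{-j}\cdot q_{-j}\mid c_j]$. This function is affine with slope $-Q_j(c_j)$. Because costs are independent, $\alpha\leq\varphi$. The gap $\gamma(c_j)=\varphi(\psi_j)-\alpha(\psi_j)$ is thus nonnegative, and $\E\gamma\leq\varepsilon$ by \eqref{eq:gapplan}. Since $-Q^O_j\in\partial\varphi(\psi^0)$,
\[
\varphi(\psi_j)\geq\varphi(\psi^0)-Q_j^O\cdot(\psi_j-\psi^0)\geq\alpha(\psi_j)+(Q_j-Q_j^O)\cdot(\psi_j-\psi^0).
\]
By \eqref{eq:envelope}, this says that
\begin{equation}\label{eq:swap}
-(\psi_j-\psi^0)\cdot\nabla R_j\leq\gamma\quad\text{almost everywhere.}
\end{equation}

\emph{Step 5: Raising the fee.} For $t>0$, let $R^t=\min\{R_j,t\}$. Then $U_j-R^t=\max\{O_j,U_j-t\}$ belongs to $\mathcal U_j$, so \eqref{eq:gaprent} gives
\[
\E\big[R^t+(\psi_j-c_j)\cdot\nabla R^t\big]\leq\varepsilon.
\]
Almost everywhere, $\nabla R^t$ is either $\nabla R_j$ or zero. Hence \eqref{eq:swap} gives $-\E[(\psi_j-\psi^0)\cdot\nabla R^t]\leq\varepsilon$. Adding the two inequalities yields $\E[R^t+h\cdot\nabla R^t]\leq2\varepsilon$.

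Let $\nu$ be the outward normal to $C_j$. By the divergence theorem,
\[
\E\,R^t\leq2\varepsilon+\int_{C_j}R^t\,\big(g_j\dv h+\nabla g_j\cdot h\big)-\int_{\partial C_j}R^t\,g_j\,h\cdot\nu\ \leq\ 2\varepsilon+K\lambda t.
\]
The last step uses $0\leq R^t\leq t$ and the bounds in Lemma \ref{lem:shadow}. The constant $K$ depends on neither $\varepsilon$ nor $t$. Let $\varepsilon\to0$, divide by $t$, and let $t\to0$. We obtain $\Pr(R_j>0)\leq K\lambda$.

Parts 1--3 now follow from Proposition \ref{prop:envelope}. Finally, every type pays $T_j\leq\Pi_j+K\lambda-O_j\leq K\lambda$, so the types with positive rent contribute at most $K\lambda^2$. \hfill\qedsymbol

\begin{lemma}[Average Incremental Sales]\label{lem:average}
Suppose that $\E\,R_j\leq K\lambda^2$ and $\E|\nabla R_j|^2\leq K\lambda^2$. For every Lipschitz field $\xi$ on $C_j$, we have $\E[\xi\cdot(Q_j-Q_j^O)]=O(\lambda^{4/3})$.
\end{lemma}

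\begin{proof}
Let $\chi=\min\{1,\operatorname{dist}(\cdot,\partial C_j)/s\}$ for $s\in(0,1]$. Integration by parts gives $|\E[\chi\xi\cdot\nabla R_j]|\leq(K/s)\,\E\,R_j\leq K\lambda^2/s$. The set $\{\chi<1\}$ has probability at most $Ks$, so Cauchy--Schwarz gives $|\E[(1-\chi)\xi\cdot\nabla R_j]|\leq K\lambda\sqrt s$. Take $s=\lambda^{2/3}$ and use \eqref{eq:envelope}.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:incidence}}
By \eqref{eq:growth} and Assumption \ref{as:campaign}, joint profit at any $(p,a)$ is at most
\begin{equation}\label{eq:joint}
\sum_j\Pi_j(c_j)+\lambda w(c)-\kappa|p-p^M|^2+K\lambda|p-p^M|.
\end{equation}
This bound is attained at $p=p^M$. Hence $\Phi(c)=\sum_j\Pi_j+\lambda w+O(\lambda^2)$, and Lemma \ref{lem:outside} gives \eqref{eq:firstbest}.

(1.) Let $a(c)$ be a measurable choice of campaign that attains $w(c)$. By the inverse function theorem and compactness, $D_j$ has a $K$-Lipschitz local inverse on a ball of fixed radius around each $D_j(p_j^M(c_j))$. Consider the system
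\[
p_j(c_j)=D_j^{-1}\Big(Q_j^O(c_j)-\lambda\,\E\big[x_j^{a(c)}(p(c))\mid c_j\big]\Big),\qquad j=1,\dots,J.
\]
The right side maps profiles of measurable price functions to profiles within $K\lambda$ of $p^M$. It is $K\lambda$-Lipschitz in the supremum norm, so it has a fixed point. There $Q_j=Q_j^O$, and by Proposition \ref{prop:envelope} the outcome can be implemented with $U_j=O_j$. Joint profit is $\sum_j\Pi_j+\lambda w+O(\lambda^2)$, so $V\geq V^F-K\lambda^2$.

For the closed form \eqref{eq:closed}, let $S(p)=\E_v\max_k(v_k-p_k)_+$. Shoppers obtain at least $S(p)$, so on-platform profit is at most $S(c)-S(p)$. When $p\geq c$, efficient steering with best-value pricing attains this bound. Hence $w(c)=S(c)-S(p^M)$. The prices in \eqref{eq:closed} are within $K\lambda$ of $p^M$ and give $Q_j=Q^O_j$, so the same conclusion follows.

(2.) By \eqref{eq:joint}, near optimality implies
\[
\sum_j\E\,R_j+\kappa\,\E|p-p^M|^2\leq K\lambda^2+K\lambda\,\E|p-p^M|.
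\]
Thus $\E\,R_j\leq K\lambda^2$ and $\E|p-p^M|^2\leq K\lambda^2$. The second bound gives $\E|Q_j-Q_j^O|^2\leq K\lambda^2$, so Lemma \ref{lem:average} applies.

The monopoly first-order condition is $D_j(p_j^M)=-A^\top m_j$. Therefore
\begin{equation}\label{eq:cs}
CS_j(p_j)-CS_j(p_j^M)=m_j\cdot\big(D_j(p_j)-D_j(p_j^M)\big)+O(|p_j-p_j^M|^2).
\end{equation}
Apply this at $p_j$ and at $p_j^O$, and use Lemma \ref{lem:average} with $\xi=m_j$:
\begin{align*}
\E\big[CS_j(p_j^O)-CS_j(p_j)\big]&=\E\big[m_j\cdot\big(Q_j^O-\lambda x_j^O(p_j^O)-Q_j+\lambda X_j\big)\big]+O(\lambda^2)\\
&=\lambda\,\E[m_j\cdot X_j-o_j]+O(\lambda^{4/3}).
\end{align*}
The expected advertising bill is
\[
\E\,T_j=\E\big[\pi_j+\lambda(r^a_j-c_j\cdot x^a_j)-O_j-R_j\big]=\lambda\,\E[r_j^a-c_j\cdot x_j^a-o_j]+O(\lambda^2).
\]
The difference between the two is $\lambda\E[p_j^M\cdot x_j^a-r_j^a]+O(\lambda^{4/3})$. Replacing $p_j^M$ by $p_j$ changes it by $O(\lambda^2)$. \hfill\qedsymbol

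\paragraph{Proof of Theorem \ref{thm:welfare}}
Fix an equilibrium under the ban, and mark its variables with $N$. Firm $j$ solves problem \eqref{eq:outside} with $x^O_j$ replaced by $\E[1-F_j(p_j+b^N)]$, where $b^N=\max_{k\neq j}(v_k-p_k^N)_+$. The demand $x_j^O$ has the same form with $b^O=\max_{k\neq j}(v_k)_+\geq b^N\geq0$. Lemma \ref{lem:outside} applies to both problems. It gives $|p^N-p^M|\leq K\lambda$ and
\[
Q_j^O-Q_j^N=\lambda\,\E\big[\Psi(b^N)-\Psi(b^O)\big]+O(\lambda^2),\qquad \Psi(b)=\frac{d}{dc_j}\Big[m_j\big(1-F_j(p_j^M+b)\big)\Big].
\]

Write $\dot p=dp_j^M/dc_j>0$. Differentiating $1-F_j(p_j^M)=m_jf_j(p_j^M)$ gives $\dot p-1+\dot p\,m_j(f_j'/f_j)(p_j^M)=-\dot p$. Since $f_j'/f_j$ is nonincreasing, for $b\geq0$ we have
\[
\Psi'(b)=-f_j(p_j^M+b)\Big[\dot p-1+\dot p\,m_j\frac{f_j'}{f_j}(p_j^M+b)\Big]>0.
\]
Hence $Q_j^O-Q_j^N\leq K\lambda^2$. By Lemma \ref{lem:average},
\begin{equation}\label{eq:output}
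\Omega:=\sum_j\E\big[m_j(Q_j-Q_j^N)\big]\leq K\lambda^{4/3}.
\end{equation}

Let $e$ be a shopper's purchase vector under the mechanism. Define the nonnegative losses
\[
\ell_1=\max_k(v_k-p_k^M)_+-(v-p^M)\cdot e,\qquad \ell_2=\max_k(v_k-c_k)_+-(v-c)\cdot e.
\]
Near optimality implies that expected profit per shopper is at least $\E\,w-M\lambda$, where $w=S(c)-S(p^M)$. Expected surplus per shopper is at least $\E\,S(p)\geq\E\,S(p^M)-K\lambda$. The two sum to $\E\,S(c)-\E\,\ell_2$. Thus $\E\,\ell_2\leq K\lambda$, and surplus per shopper is $\E\,S(p^M)+O(\lambda)$, as it is under the ban.

Consider the event that $v_1>c_1$ and $v_k<p_k^M$ for all $k$, which has positive probability. On it, whatever $e$ is,
\[
\ell_1+\ell_2\geq\min\big\{v_1-c_1,\ \min_k(p_k^M-v_k)\big\}>0.
\]
So $\E\,\ell_1\geq2\delta-K\lambda$ for some $\delta>0$ that depends only on the primitives. Under the ban, $\E[(v-p^M)\cdot e^N]=\E\,S(p^M)+O(\lambda)$. Therefore $\E[(v-p^M)\cdot(e-e^N)]\leq-2\delta+K\lambda$.

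Off-platform profits differ by $O(\lambda^2)$ between the two regimes. By \eqref{eq:cs}, loyal consumers' surplus changes by $\Omega-\lambda\E[m\cdot(e-e^N)]+O(\lambda^2)$. On-platform total surplus changes by $\lambda\E[(v-c)\cdot(e-e^N)]$. The change in total surplus is therefore
\[
\Omega+\lambda\,\E\big[(v-p^M)\cdot(e-e^N)\big]+O(\lambda^2)\leq-2\delta\lambda+K\lambda^{4/3}.
\]
Finally, $\E[(v-c)\cdot(e-e^N)]\geq-\E\,\ell_2\geq-K\lambda$, so $\E[m\cdot(e-e^N)]\geq2\delta-K\lambda$. Since shoppers' total surplus changes by $O(\lambda^2)$, consumer surplus obeys the same bound. \hfill\qedsymbol

\paragraph{Proof of Proposition \ref{prop:bids}}
(1.) A firm's profit is $(1+\lambda b)\pi_j(p_j,c_j)-T_j$, where $b\geq0$ is its $\beta_j$-weighted share of impressions. Neither $b$ nor $T_j$ depends on $p_j$, so the firm posts $p_j^M$.

(2.) By part 1, $V/\lambda=\sum_j\E[m_j\cdot X_j-R_j/\lambda]$, and $\sum_j\E[m_j\cdot X_j]\leq\E\,w$. Suppose that $V/\lambda\to\E\,w$ along a sequence of bid-based mechanisms. Then $\E[R_j/\lambda]\to0$. By \eqref{eq:envelope}, $\nabla(R_j/\lambda)=-X_j$. The functions $R_j/\lambda$ are thus nonnegative and uniformly Lipschitz, so they tend to zero uniformly. The divergence theorem gives $\int_{C_j}X_j\to0$. Since $X_j\geq0$, we get $V/\lambda\to0$, a contradiction. The formula for $V^*$ follows from Theorem \ref{thm:incidence}.

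(3.) If $b>0$, shoppers buy $\lambda bD_j(p_j)$ units, which reveals $p_j$. After a report that yields $b>0$ with positive probability, a large enough fine therefore deters any price deviation. After any other report, the campaign prescribes the monopoly price and a zero fee. No type earns more than $\Pi_j=O_j$ by making such a report. \hfill\qedsymbol

\paragraph{Proof of Theorem \ref{thm:competition}}
Let $b_j(\sigma)(c_j)$ be the best response to $\sigma_{-j}$ in the off-platform market. It is uniformly interior. Its first-order condition gives
\[
|b_j(\sigma)-b_j(\sigma')|\leq\sum_{k\neq j}\tau_{jk}\,\E|\sigma_k-\sigma_k'|.
\]
So $b$ is a $\tau$-contraction both in the supremum norm and in $\|\sigma\|=\max_j(\E\,\sigma_j^2)^{1/2}$. Its fixed point $\sigma^0$ is Lipschitz in costs. Put $d=\sigma-b(\sigma)$ and $\Delta=\sigma-\sigma^0$, so that $\|\Delta\|\leq\|d\|/(1-\tau)$. The outside option is the best-response profit, so strong concavity gives
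\begin{equation}\label{eq:compbound}
V\leq\lambda\E\,w+K\lambda\|d\|-\kappa\|d\|^2-\sum_j\E\,R_j\leq\lambda\E\,w+K\lambda^2.
\end{equation}

For the lower bound, use campaigns $a(c)$ that attain $w(c)$. Let $s_j(c_j;\sigma)$ be the average of $-\E\,\partial_jD_j(\cdot,\sigma_{-j})$ over the prices between $b_j(\sigma)(c_j)$ and $\sigma_j(c_j)$. It is bounded away from zero and Lipschitz in $\sigma$. The map $\sigma\mapsto(b_j(\sigma)+\lambda X_j/s_j)_j$ is thus a $(\tau+K\lambda)$-contraction in the supremum norm. At its fixed point, $Q_j=Q_j^O$ and $|d|\leq K\lambda$. This outcome can be implemented with zero rents, and it earns $\lambda\E\,w+O(\lambda^2)$.

Now suppose $V\geq\lambda\E\,w-M\lambda^2$. By \eqref{eq:compbound}, $\E\,R_j$, $\|d\|^2$, and $\|\Delta\|^2$ are $O(\lambda^2)$. Since $Q_j-Q_j^O=\lambda X_j-s_jd_j$, Lemma \ref{lem:average} applies. With $s_j^0=s_j(\cdot\,;\sigma^0)$, it gives
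\begin{equation}\label{eq:weak}
\E[\xi s_j^0d_j]=\lambda\,\E[\xi X_j]+O(\lambda^{4/3})\quad\text{for every Lipschitz }\xi.
\end{equation}
Expanding the first-order conditions around $\sigma^0$ gives $b(\sigma)-\sigma^0=B\Delta+O(\lambda^2)$, where
\[
(B\Delta)_j(c_j)=\frac{\sum_{k\neq j}\E[\partial_{jk}\pi_j\,\Delta_k\mid c_j]}{\E[-\partial_{jj}\pi_j\mid c_j]}
\]
and the derivatives are evaluated at $\sigma^0(c)$. Hence $(I-B)\Delta=d+O(\lambda^2)$.

Let $B^*$ be the adjoint of $B$ for the pairing $\langle\omega,\Delta\rangle=\sum_j\E[\omega_j\Delta_j]$. It is a positive operator with norm at most $\tau$ for $\sum_j\sup|\omega_j|$, and it maps bounded functions to Lipschitz ones. Put $D_j^0(c_j)=\E[D_j(\sigma^0)\mid c_j]$, which equals $m_js_j^0$ by the first-order condition. Then $\omega=\sum_{i\geq0}(B^*)^iD^0$ is Lipschitz and $\omega\geq D^0$. Using \eqref{eq:weak} with $\xi=\omega_j/s_j^0$,
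\begin{align*}
\E\big[CS(\sigma^0)-CS(\sigma)\big]&=\langle D^0,\Delta\rangle+O(\lambda^2)=\langle\omega,d\rangle+O(\lambda^2)\\
&=\lambda\sum_j\E\big[(\omega_j/s_j^0)X_j\big]+O(\lambda^{4/3}).
\end{align*}
Set $\mu_j=\omega_j/D_j^0\geq1$. The final inequality follows from $V\leq\lambda\sum_j\E[m_jX_j]+O(\lambda^2)$. \hfill\qedsymbol

\paragraph{Proof of Theorem \ref{thm:anysize}}
Consider the relaxed problem that drops convexity. The platform chooses a plan and constants $U_j(\bar c_j)$, where $\bar c_j=\max C_j$, subject only to
\[
U_j(c_j):=U_j(\bar c_j)+\int_{c_j}^{\bar c_j}Q_j\ \geq\ O_j(c_j).
\]
For any distribution function $\Gamma_j$ on $C_j$, Fubini's theorem gives $\int U_j\,dG_j-\int U_j\,d\Gamma_j=\E[(\psi_j-c_j)Q_j]$. Hence
\[
V=\Lambda-\sum_j\int R_j\,d\Gamma_j,\qquad\text{where }\Lambda=\E[\rho-\psi\cdot q]-\sum_j\int O_j\,d\Gamma_j .
\]
Thus $V\leq\E\,\Phi(\psi)-\sum_j\int O_j\,d\Gamma_j$, with equality if and only if conditions 1 and 2 hold. This proves sufficiency.

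For a given plan, the best constants make $\min R_j=0$, and revenue is then $\min_\Gamma\Lambda$. The function $\Lambda$ is affine and weak$^*$ continuous in the plan and in $\Gamma$ separately, and both range over compact convex sets. So it has a saddle point, at which conditions 1 and 2 hold. It remains to show that each $U_j$ at the saddle point is convex. The saddle point then defines a mechanism that attains the bound, and every optimal mechanism must attain it too.

By condition 1, $-Q_j(c_j)$ is almost everywhere a subgradient of the convex function $\E\,\Phi(\cdot,\psi_{-j})$ at $\psi_j(c_j)$. On an interval where $\Gamma_j$ equals a constant $\gamma\in[0,1]$,
\[
\psi_j=c_j+(1-\gamma)\frac{G_j}{g_j}-\gamma\frac{1-G_j}{g_j},
\]
which is strictly increasing by log-concavity. So $Q_j$ is nonincreasing there, and $U_j$ is locally convex off the support of $\Gamma_j$.

Suppose that $U_j$ is not convex. Then, for some affine function $\alpha$, the difference $U_j-\alpha$ vanishes at both ends of an interval and has a positive maximum inside it. Let $c^*$ be the leftmost maximizer. If $c^*$ is in the support of $\Gamma_j$, then $O_j(c^*)=U_j(c^*)$. The convex function $O_j-\alpha$ is then positive at $c^*$ and nonpositive at both ends, which is impossible. Otherwise, $U_j-\alpha$ is convex near its maximizer $c^*$ and hence constant near $c^*$, which contradicts the choice of $c^*$. \hfill\qedsymbol

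\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Achim, P. (2026): ``Shopping Agents and the Monetization of Marketplaces,'' arXiv:2612.16755.
\item Armstrong, M. (1996): ``Multiproduct Nonlinear Pricing,'' \emph{Econometrica}, 64.
\item Bar-Isaac, H., and S. Shelegia (2022): ``Monetizing Steering,'' CEPR Discussion Paper 17685.
\item Bergemann, D., and A. Bonatti (2024): ``Data, Competition, and Digital Platforms,'' \emph{American Economic Review}, 114.
\item Bergemann, D., A. Bonatti, and N. Wu (2025): ``How Do Digital Advertising Auctions Impact Product Prices?'' \emph{Review of Economic Studies}, 92; arXiv:2304.08432.
\item Calzolari, G., and V. Denicol\`o (2015): ``Exclusive Contracts and Market Dominance,'' \emph{American Economic Review}, 105.
\item Competition and Markets Authority (2020): \emph{Online Platforms and Digital Advertising: Market Study Final Report}.
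\item Figalli, A., Y.-H. Kim, and R. McCann (2011): ``When Is Multidimensional Screening a Convex Program?'' \emph{Journal of Economic Theory}, 146.
\item Ichihashi, S., and A. Smolin (2026): ``Algorithmic Recommendations and Strategic Pricing,'' arXiv:2309.12122.
\item Jullien, B. (2000): ``Participation Constraints in Adverse Selection Models,'' \emph{Journal of Economic Theory}, 93.
\item Loertscher, S., and C. Wasser (2019): ``Optimal Structure and Dissolution of Partnerships,'' \emph{Theoretical Economics}, 14.
\item Maggi, G., and A. Rodr\'iguez-Clare (1995): ``On Countervailing Incentives,'' \emph{Journal of Economic Theory}, 66.
\item Mathewson, F., and R. Winter (1997): ``Tying as a Response to Demand Uncertainty,'' \emph{RAND Journal of Economics}, 28.
\item Motta, M., and A. Penta (2022): ``Market Effects of Sponsored Search Auctions,'' TSE Working Paper 1370.
\item Rochet, J.-C., and P. Chon\'e (1998): ``Ironing, Sweeping, and Multidimensional Screening,'' \emph{Econometrica}, 66.
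\item Sion, M. (1958): ``On General Minimax Theorems,'' \emph{Pacific Journal of Mathematics}, 8.
\item Varian, H. (1985): ``Price Discrimination and Social Welfare,'' \emph{American Economic Review}, 75.
\item Varian, H. (2022): ``Advertising Costs and Product Prices,'' \emph{Journal of Law and Economics}, 65.
\item Weyl, E. G., and M. Fabinger (2013): ``Pass-Through as an Economic Tool: Principles of Incidence under Imperfect Competition,'' \emph{Journal of Political Economy}, 121.
\item Yang, K. H. (2022): ``Selling Consumer Data for Profit: Optimal Market-Segmentation Design and Its Consequences,'' \emph{American Economic Review}, 112.
\end{list}

\end{document}
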